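\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\Prism}{\mathbf\Delta}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\qpket}{\textup{qpk\'et}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
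\newtheorem{maindef}[mainthm]{Definition}
\newtheorem{mainrmk}[mainthm]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title[Rank one lifts and log prismatic cohomology]{Rank one lifts and the comparison theorems for logarithmic prismatic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the comparison theorems of Koshikawa and Koshikawa--Yao for logarithmic prismatic cohomology. Locally, this cohomology is the cohomology of a power of the group of rank one units congruent to $1$ modulo $I$. Frobenius is divisible by $I^n$ on normalized $n$-cochains, which yields the de Rham comparison and the Frobenius isogeny. The perfection of the same cochain complex is the \v Cech nerve of a Kummer cover, which yields the \'etale comparison.
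\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Koshikawa \cite{Kos} extended the prismatic cohomology of Bhatt and Scholze \cite{BS} to log formal schemes. Its relation to other $p$-adic cohomology theories is the main theorem of Koshikawa and Yao \cite[Theorem 2]{KY}, three of whose six parts are taken from \cite{Kos}. In this article we deduce all six parts from one explicit cochain complex.

We begin with the setting. A \emph{pre-log prism} $(A,I,M_A)$ consists of a prism $(A,I)$, a pre-log structure $\alpha\colon M_A\to A$, and a homomorphism $\delta_{\log}$ from $M_A$ to the group
\[
(A,*),\qquad x*y=x+y+pxy,
\]
such that $\delta(\alpha(m))=\alpha(m)^p\delta_{\log}(m)$. If the prism is bounded, then $\delta_{\log}$ extends to the associated log structure on $\Spf A$, and the result is a \emph{log prism}. Frobenius acts on its log structure by $m\mapsto m^p(1+p\delta_{\log}(m))$. The log prism is \emph{perfect} if Frobenius is an automorphism of the log formal scheme.

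Throughout, $(A,I,M_A)$ is a bounded pre-log prism with $M_A$ integral, and $X$ is a qcqs integral log $p$-adic formal scheme, smooth over $(A/I,M_A)$ in the sense recalled in the conventions below.

\begin{maindef}[{\cite[Definition 4.1]{Kos}}]
An object of the site $(X/(A,M_A))_\Prism$ is an integral log prism $(B,IB,\cM_B)$ over $(A,I,M_A)$, with a map $f\colon\Spf B/I\to X$ and an identification of $\cM_B|_{\Spf B/I}$ with $f^*M_X$, both over the base. The topology is the strict \'etale one. We write $R\Gamma_\Prism(X/(A,M_A))$ for the cohomology of the sheaf $B\mapsto B$, and $\overline\Prism_X$ for the derived pushforward of $B\mapsto B/I$ to $X_\et$.
\end{maindef}

For $U$ \'etale over $X$, abbreviate $\Prism(U)=R\Gamma_\Prism(U/(A,M_A))$ and $\Prism^{(1)}(U)=\Prism(U)\hot^{\mathbb L}_{A,\phi_A}A$.

\begin{mainthm}\label{main}
Let $X$ be as above.
\begin{enumerate}
\item \emph{Hodge--Tate comparison.} There is a canonical isomorphism of sheaves of differential graded $A/I$-algebras
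\[
\Omega^\bullet_{X/(A/I,M_A)}\isom H^\bullet(\overline\Prism_X)\{\bullet\},
\]
where $\{i\}$ is the twist by $I^i/I^{i+1}$ and the target carries the Bockstein differential.

\item \emph{Base change.} If $X'$ is the base change of $X$ along a map $(A,I,M_A)\to(A',IA',M_{A'})$ of bounded pre-log prisms with integral monoids, then naturally
\[
\Prism(X)\hot^{\mathbb L}_AA'\isom R\Gamma_\Prism(X'/(A',M_{A'})).
\]

\item \emph{Crystalline comparison.} If $I=(p)$ and $X$ is of Cartier type, there is a canonical $\phi$-equivariant isomorphism of $E_\infty$-$A$-algebras
\[
R\Gamma_{\mathrm{logcrys}}(X/(A,M_A))\cong\Prism^{(1)}(X).
\]

\item \emph{De Rham comparison.} If the mod $p$ fiber of $X$ is of Cartier type, there is a canonical isomorphism of $E_\infty$-$A$-algebras
\[
R\Gamma_{\mathrm{logdR}}(X/(A/I,M_A))\cong\Prism(X)\hot^{\mathbb L}_{A,\phi_A}A/I.
\]

\item \emph{\'Etale comparison.} Suppose that the log prism associated with $(A,I,M_A)$ is perfect and that $X$ is saturated. Let $X_\eta$ be its generic fiber, viewed as a log diamond. For $n\ge1$ there is a canonical isomorphism of $E_\infty$-$\Z/p^n$-algebras
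\[
R\Gamma_\qpket(X_\eta,\Z/p^n)\cong\bigl(\Prism(X)[1/I]/p^n\bigr)^{\phi=1}.
\]

\item \emph{Frobenius is an isogeny.} If the mod $p$ fiber of $X$ is of Cartier type, then $\phi\colon\Prism^{(1)}(X)\to\Prism(X)$ is an isomorphism after inverting $I$. For $I=(d)$ and $i\ge 0$ there are maps $V_i\colon H^i(\Prism(X))\to H^i(\Prism^{(1)}(X))$ with $\phi V_i=d^i$ and $V_i\phi=d^i$. If $X$ is affine, then $\phi$ factors as
\[
\Prism^{(1)}(X)\isom L\eta_I\Prism(X)\longrightarrow\Prism(X).
\]
\end{enumerate}
\end{mainthm}

In the precise form of (5) given in \cite[\S7.4]{KY}, the monoid $M_A$ is saturated, $X$ is the base change of a smooth fs log formal scheme whose mod $p$ fiber is of Cartier type, and the left hand side is defined as a colimit over fs models. Corollary \ref{fs} shows that this is a special case of (5) as stated here.

Let us describe the proof. Let $G$ be the group functor on bounded prisms over $A$ given by
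\[
G(B)=\{u\in1+IB:\delta(u)=0\}.
\]
It is represented by a Hopf algebra $C$, whose augmentation ideal we call $J$. The lifts with $\delta_{\log}=0$ of a section of $M_X^\gp$ form a $G$-torsor for the flat topology. For a large enough finite set $T$ of sections over a small affine $U$, the product of these torsors is represented by a prism $B_T$. Hence
\[
\Prism(U)=\Tot\bigl(B_T\hot_A(C^{\hot T})^{\hot\bullet}\bigr),
\]
functorially in $(U,T)$. Everything then follows from three properties of $G$, none of which involves log structures.
\begin{itemize}
\item Modulo $I$, the group $G$ is the divided power additive group. This gives (1) and (2).
\item One has $\phi(J)\subset IC$. A normalized $n$-cochain has $n$ tensor factors in an augmentation ideal, so its Frobenius is divisible by $I^n$. Thus $\phi$ lands in $\eta_I$ already on cochains. This gives (3), (4) and (6).
\item The generic fiber of the perfection of $G$ is $\Z_p(1)$, and a lift with $\delta_{\log}=0$ turns into a system of $p$-power roots. This gives (5).
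\end{itemize}

For comparison, the proof in \cite{KY} builds on (1)--(3) and on the non-logarithmic comparison theorems of \cite{BS}. It passes through flat descent for log cotangent complexes, the log quasisyntomic site, derived log prismatic cohomology and a derived Nygaard filtration; for (5) it also uses descendability and arc descent. None of these is needed here. From \cite{Kos,KY} we take only the definitions of the objects in Theorem \ref{main}, and we assume no comparison theorem for prismatic cohomology. On the other hand, we do not recover the Nygaard filtration of \cite{KY}, or its results on singular pre-log rings.

\begin{mainrmk}[Earlier work]
The group $G$ was studied by Drinfeld \cite{Dr2} and by Bhatt--Lurie \cite[\S4]{BL2}. Our Lemma \ref{key} is a concrete form of known descriptions of the Hodge--Tate locus and of its contraction by Frobenius \cite[\S\S3.4--3.6]{BL1}. The deduction of the Hodge--Tate comparison from the cohomology of $\mathbb G_a^\sharp$ follows \cite{BL2,Tian}.

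That a framed lift is a flat cover of the final object is an idea of Morrow--Tsuji, Tian and Ogus; see \cite{Ogus,Tian}, and \cite{Kos} for rank one charts. Our colimit over frames is the device of ``all possible coordinates'' from \cite{BMS1}. Section \ref{sec:dR} is modelled on the theorem of Berthelot--Ogus \cite[Theorem 8.20]{BO}, where Frobenius is divisible by $p^n$ on $n$-forms. The passage to perfections in Section \ref{sec:etale} comes from \cite[\S9]{BS}, and its link with saturation was observed in \cite[\S6]{KY}.

Other approaches to the logarithmic theory use saturated descent \cite{BLMP} or infinite root stacks \cite{DY}; both reduce to the non-logarithmic theory. What we have not found in the literature is the use of normalized cochains in place of the Nygaard filtration, together with a functorial complex that serves for all six statements.
\end{mainrmk}

\subsection*{Conventions}
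Put $k=A/(p,I)$. Completions and complete flatness refer to $(p,I)$, and $\langle-\rangle$ denotes a completed polynomial ring. Derived categories are $\infty$-categories. Monoids are written multiplicatively.

Smoothness is meant as in \cite{Kos,KY}: $X$ has an \'etale cover by affines $U=\Spf R$ that admit a \emph{smooth chart} $P\to\Gamma(U,M_X)$ over $M_A$. This means that
\begin{itemize}
\item $P$ is integral and finitely generated over $M_A$, and $M_A\to P$ is injective and integral;
\item the group $L=P^\gp/M_A^\gp$ has no $p$-torsion;
\item $R$ is $p$-completely \'etale over $A/I\otimes_{\Z[M_A]}\Z[P]$.
\end{itemize}
The first condition makes $\Z[P]$ flat over $\Z[M_A]$ \cite[Proposition 4.1]{Kato}. The mod $p$ fiber is \emph{of Cartier type} if its relative Frobenius over $(k,M_A)$ is exact.

We use the following facts on prisms \cite[Lemmas 2.17, 2.18, 3.7, Corollary 3.12, Proposition 3.13]{BS}. A $\delta$-structure extends uniquely to completions and to completely \'etale algebras. Bounded prisms are classically complete and satisfy completely faithfully flat descent. A complete, completely flat $\delta$-algebra over a bounded prism is a bounded prism. Finally, let $(B,(d))$ be a bounded prism, and give $B\langle v\rangle$ any $\delta$-structure extending that of $B$. The \emph{envelope} $B\langle v\rangle\{\frac{v-1}{d}\}$ is obtained by freely adjoining a $\delta$-variable $y$ with $dy=v-1$ and completing. It is completely flat over $B$, and its formation commutes with base change in $B$. Other cited results are stated where they are used.

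\section{Rank one lifts and flat descent}

In this section we construct the cochain complex used in the rest of the article.

Call an affine $U=\Spf R$ \'etale over $X$ \emph{small} if it has a smooth chart and lies over an affine open of $\Spf A$ on which $I$ is principal. When working with one small $U$ we replace $\Spf A$ by such an open and write $I=(d)$. Recall that $\delta(d)$ is then a unit. The group $G$ is represented by
\[
C=A\langle u\rangle\Bigl\{\frac{u-1}{d}\Bigr\},\qquad \delta(u)=0.
\]
We put $y=(u-1)/d$. The augmentation ideal $J$ is topologically generated by the $\delta^j(y)$, $j\geq0$.

\subsection{Lifts of sections}
Let $B$ be an object of $(U/(A,M_A))_\Prism$. All morphisms in this site are strict, so the objects over $B$ are just the bounded prisms over $B$. The sheaf $1+I\cO$ on $(\Spf B)_\et$ is a limit of successive extensions of the sheaves $I^j\cO/I^{j+1}\cO$, which are acyclic on affines. So it has no $H^1$, and there is an exact sequence
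\begin{equation}\label{lifts}
1\to1+IB\to\Gamma(\Spf B,\cM_B^\gp)\to\Gamma(\Spf B/I,(f^*M_X)^\gp)\to1.
\end{equation}
An element of the middle group lies in $\cM_B$ if and only if its image lies in $f^*M_X$. The map $\delta_{\log}$ extends to a homomorphism from the middle group to $(B,*)$, given on units by $\delta(v)/v^p$. The groups $1+IB$ and $(B,*)$ are complete for filtrations whose graded pieces are $\Z_p$-modules. Hence both are uniquely divisible by integers prime to $p$.

\begin{definition}
A \emph{rank one lift} of $s\in\Gamma(U,M_X^\gp)$ to $B$ is a preimage $\tilde s$ of $f^*s$ in \eqref{lifts} with $\delta_{\log}(\tilde s)=0$. For a finite set $T\subset\Gamma(U,M_X^\gp)$, let $h_T(B)$ be the set of families $(\tilde s)_{s\in T}$ of rank one lifts.
\end{definition}

Two rank one lifts of $s$ differ by a unique element of $G(B)$. Thus $h_T\times h_T=h_T\times G^T$.

We need one formula. If $\kappa$ is a perfect $\F_p$-algebra and $c\in1+pW(\kappa)$, then
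\begin{equation}\label{solve}
v(c)=\prod_{j\ge1}\phi^{-j}(c)^{p^{j-1}}\in1+pW(\kappa)\qquad\text{satisfies}\qquad\phi(v(c))=c\cdot v(c)^p,
\end{equation}
and $v(c)$ is multiplicative in $c$.

\begin{lemma}\label{flat}
For every object $B$, the presheaf $B\times h_T$ is represented by a prism that is completely faithfully flat over $B$.
\end{lemma}

\begin{proof}
We may assume $T=\{s\}$. Choose any lift $\tilde s$ to $B$ and put $a=\delta_{\log}(\tilde s^{-1})$. The rank one lifts to a prism $B'$ over $B$ are the $\tilde sv$ with $v\in1+IB'$ and $\delta(v)=av^p$. They are represented by the envelope $B\langle v\rangle\{\frac{v-1}d\}$ for the $\delta$-structure $\delta(v)=av^p$, and this is completely flat over $B$.

A point of $\Spec B/(p,I)$ with values in a perfect field $\kappa$ lifts to a map of prisms $B\to(W(\kappa),(p))$. By \eqref{solve} with $c=1+pa$, this map extends to the envelope. So the envelope is completely faithfully flat.
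\end{proof}

\subsection{Frames}
Let $P$ be a smooth chart on $U$. A \emph{system of coordinates} is a tuple $t=(t_1,\dots,t_r)$ in $P^\gp$ whose image is a basis of $L$ modulo torsion. Then $M_A^\gp\oplus\Z^r$ has finite index prime to $p$ in $P^\gp$, and the $\dlog t_i$ form a basis of $\Omega^1_U$. A \emph{frame} on $U$ is a finite subset $T\subset\Gamma(U,M_X^\gp)$ containing the image of a system of coordinates for some smooth chart.

\begin{construction}\label{Bt}
Extend $\delta_{\log}\colon M_A^\gp\to(A,*)$ to $P^\gp$ by setting $\delta_{\log}(t_i)=0$. By prime-to-$p$ divisibility there is exactly one such extension. On $E=A\otimes_{\Z[M_A]}\Z[P]$, the formulas
\[
a\mapsto(a,\delta(a))\quad(a\in A),\qquad m\mapsto(m,m^p\delta_{\log}(m))\quad(m\in P)
\]
define a ring section $E\to W_2(E)$, that is, a $\delta$-structure. Let $B_t$ be the complete, completely \'etale $E$-algebra lifting $R$. It is completely flat over $A$. With the log structure given by $P$, it is an object of $(U/(A,M_A))_\Prism$, and it carries rank one lifts of the $t_i$.
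\end{construction}

\begin{proposition}\label{rep}
The object $B_t$ represents $h_t$. For every frame $T$, the presheaf $h_T$ is represented by an object $B_T$.
\end{proposition}

\begin{proof}
A point of $h_t(B)$ gives a homomorphism $M_A^\gp\oplus\Z^r\to\Gamma(\Spf B,\cM_B^\gp)$ lifting the chart. Since $1+IB$ is uniquely prime-to-$p$ divisible, \eqref{lifts} shows that it extends uniquely to a lift of the chart on all of $P^\gp$. The extension commutes with $\delta_{\log}$, because $(B,*)$ has no prime-to-$p$ torsion. It carries $P$ into $\cM_B$, so it defines a $\delta$-map $E\to B$.

By \'etaleness, there is a unique $E$-algebra map $B_t\to B$ lifting $R\to B/I$. It is a $\delta$-map, since the two resulting $E$-algebra maps $B_t\to W_2(B)$ have the same first component and therefore agree, again by \'etaleness. This proves the first claim. The second follows from Lemma \ref{flat}, as $h_T=h_t\times h_{T\smallsetminus t}$.
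\end{proof}

Let $B_T^\bullet$ be the cosimplicial prism representing the \v Cech nerve of $h_T$. Using the ratios of consecutive lifts as coordinates, we have
\begin{equation}\label{bar}
B_T^n=B_T\hot_AC_T^{\hot n},\qquad C_T=C^{\hot T}.
\end{equation}
This is the standard cochain complex for the action of $G^T$ on $B_T$. In particular, each of the $n$ codegeneracies out of $B_T^n$ applies the counit to one of the $n$ factors $C_T$.

\begin{proposition}\label{model}
There is a $\phi$-equivariant isomorphism of $E_\infty$-$A$-algebras $\Prism(U)\isom\Tot B_T^\bullet$, natural in $(U,T)$.
\end{proposition}

\begin{proof}
The structure sheaf has no higher cohomology on objects of the site, so $\Prism(U)=R\lim_BB$. By Lemma \ref{flat} and flat descent, $B=\Tot\cO(B\times h_T^{\bullet+1})$. The homotopy colimit over all $B$ of the presheaves $B\times h_T^{n+1}$ is $h_T^{n+1}$. All these presheaves are representable, so $R\lim_B\cO(B\times h_T^{n+1})=B_T^n$. Now exchange the two limits.
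\end{proof}

\subsection{Globalization}\label{glue}
The frames on $U$ form a filtered set under inclusion. If $U'$ is affine and \'etale over $U$, then $U'$ is small and the image of a frame is a frame. Consider a functor of $(U,T)$ that sends inclusions of frames to isomorphisms. Its colimit over $T$ is a presheaf on small affines, which can be computed with any one frame. Natural maps between such functors induce maps of presheaves. Finally, \'etale sheaves on $X$ are the same as \'etale sheaves on small affines.

We will therefore construct each comparison map naturally in $(U,T)$, which makes it canonical and global. To see that it is an isomorphism, we may take $T=t$.

\section{Hodge--Tate comparison and base change}

In this section we compute $G$ modulo $I$ and prove parts (1) and (2) of Theorem \ref{main}.

\subsection{The group $G$ modulo $I$}
Let $\Z_p[y]^{\mathrm{pd}}$ be the divided power polynomial ring, with $y$ primitive, and let $\mathbb G_a^\sharp$ be its spectrum. Let $W[F]$ be the kernel of Frobenius on the Witt vector scheme. By \cite[Lemma 3.2.6]{Dr1}, the first component map $W[F]\to\mathbb G_a$ lifts to an isomorphism of group schemes $W[F]\cong\mathbb G_a^\sharp$.

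\begin{lemma}\label{key}
\begin{enumerate}
\item As a Hopf algebra, $C/I=A/I\hot_{\Z_p}\Z_p[y]^{\mathrm{pd}}$.
\item $\phi(J)\subset IC$.
\item $\phi(y)\equiv\delta(d)^{-1}(u-1)\pmod{I^2C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be an $A/I$-algebra in which $p$ is nilpotent. The functor $W$ is right adjoint to the forgetful functor from $\delta$-rings to rings. So an $A$-algebra map $g\colon C\to S$ is the same as a pair $u,y\in W(S)$ with
\[
\delta(u)=0,\qquad u-1=dy.
\]
The image of $d$ in $W(S)$ is $(0,\delta(d),\dots)$, so it equals $V(w)$ for a unit $w$. Hence $u$ has first component $1$. By the same adjunction, an element of $W(S)$ with $\delta=0$ is determined by its first component. So $u=1$. The remaining condition is
\[
0=V(w)y=V(wF(y)),\qquad\text{that is,}\qquad F(y)=0.
\]
The group law $y+y'+dyy'$ is addition, since $dy=0$. This proves (1).

Moreover, $g(\phi(\delta^jy))$ is the first component of $\delta^j(F(y))=0$. As $S$ and $g$ are arbitrary and $C/I$ is $p$-adically separated, we get $\phi(\delta^jy)\in IC$ for all $j$. This proves (2).

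For (3), expand the identity $\delta(1+dy)=0$ in $C$:
\[
\delta(d)\phi(y)+d^p\delta(y)=\delta(dy)=\sum_{i=1}^{p-1}\frac1p\binom pi(dy)^i.
\]
Modulo $d^2$ this reads $\delta(d)\phi(y)\equiv dy$.
\end{proof}

\subsection{The Hodge--Tate comparison}
Let $K^\bullet$ be the standard cochain complex of $(\mathbb G_a^\sharp)^r$ with trivial coefficients $\Z_p$. For $r=1$, the trivial comodule has the cofree resolution $\partial_y\colon\Z_p[y]^{\mathrm{pd}}\to\Z_p[y]^{\mathrm{pd}}$. So the cohomology vanishes above degree $1$, and $H^1$ is the module $\Z_py$ of primitive elements. By the K\"unneth formula, $H^*(K^\bullet)$ is the exterior algebra on $y_1,\dots,y_r$. Since $K^\bullet$ has free terms and free cohomology, it is homotopy equivalent to its cohomology.

All the coprojections $R=B_t/I\to B_t^n/I$ equal the structure map of the object $B_t^n$. In other words, $G^r$ acts trivially on $B_t/I$. By Lemma \ref{key}(1),
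\begin{equation}\label{HT}
B_t^\bullet/I=R\hot_{\Z_p}K^\bullet,\qquad H^*(\Prism(U)/I)=\textstyle\bigwedge^*_R(y_1,\dots,y_r).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $T$ be a frame, and let $p_0,p_1\colon B_T\to B_T^1$ be the coprojections. For $m\in\Gamma(U,M_X^\gp)$ choose any lift $\tilde m$ to $B_T$, and put
\[
c(m)=\bigl[\,p_1(\tilde m)/p_0(\tilde m)-1\,\bigr]\in H^1(IB_T^\bullet/I^2B_T^\bullet)=H^1(\Prism(U)/I)\{1\}.
\]
Multiplying $\tilde m$ by $1+b$, with $b\in IB_T$, changes the cocycle by the coboundary of $b$. So $c$ is well defined and natural in $(U,T)$. It takes products to sums and kills $M_A$.

The Bockstein $\beta$ is a graded derivation. Computing it with the lift $\alpha(\tilde m)$ gives $\beta(\alpha(m))=\alpha(m)c(m)$ for $m\in\Gamma(U,M_X)$. Thus $(\beta,c)$ is a log derivation, and it defines a map $\Omega^1_X\to H^1(\overline\Prism_X)\{1\}$ with
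\begin{equation}\label{dlog}
\dlog t_i\longmapsto[u_i-1]=d\cdot[y_i].
\end{equation}
By \eqref{HT}, this map extends to an isomorphism of graded algebras.

It remains to compare the differentials on generators. They agree on $R$ by construction. The class $[u_i-1]$ comes from the cochain complex $C^{\hot\bullet}$ of a single copy of $G$, whose reduction modulo $I$ has no $H^2$. Hence $\beta[u_i-1]=0$, as required.
\end{proof}

\subsection{Base change}

\begin{lemma}\label{sheaf}
For any $A$-algebra $A'$, the presheaf $U\mapsto\Prism(U)\hot_A^{\mathbb L}A'$ is a sheaf on the qcqs objects of $X_\et$. In particular, $\Prism^{(1)}$ is a sheaf.
\end{lemma}

\begin{proof}
By derived Nakayama, we may replace $A'$ by its Koszul complex on generators of $(p,I)$. We may then replace this by one of its cohomology groups $Q$, which is a $k$-module. By part (1), $\Prism(U)\otimes^{\mathbb L}_AQ$ has a natural finite filtration whose graded pieces are shifts of
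\[
R\Gamma(U,\Omega^i_U\{-i\})\otimes^{\mathbb L}_{A/I}Q=R\Gamma(U_k,\Omega^i_{U_k}\{-i\}\otimes_kQ).
\]
The equality is the projection formula, for $U$ qcqs and $p$-completely flat over $A/I$. The right hand side is a sheaf in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $U'=\Spf R'$ be the base change of a small $U$. An object $B'$ of $(U'/(A',M_{A'}))_\Prism$ becomes an object of $(U/(A,M_A))_\Prism$ when its log structure is replaced by $\cM_{B'}\times_{f^*M_{X'}}f^*M_X$. A chart is given by the pairs consisting of an element of $P$ and a lift of it. This operation defines the base change map.

It preserves rank one lifts. So it gives natural maps $B_T^\bullet\to B_{T'}^\bullet$, where $T'$ is the image of $T$ on $U'$. For $T=t$, the reduction of this map modulo $I$ is $R\hot K^\bullet\to R'\hot K^\bullet$. By \eqref{HT} and derived Nakayama, the base change map is an isomorphism for $U$. Lemma \ref{sheaf} extends this to $X$.
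\end{proof}

\section{Frobenius and de Rham comparison}\label{sec:dR}

In this section the mod $p$ fiber of $X$ is of Cartier type. We prove the following local statement, and then deduce parts (3), (4) and (6) of Theorem \ref{main}.

\begin{theorem}\label{local}
For small $U$, the linearized Frobenius factors through a natural isomorphism of $E_\infty$-$A$-algebras
\[
\tilde\phi\colon\Prism^{(1)}(U)\isom L\eta_I\Prism(U).
\]
\end{theorem}

\subsection{Normalized cochains}
For a complex $(N,\partial)$ of $I$-torsion-free modules, recall that $L\eta_IN$ is represented by
\[
(\eta_IN)^n=\{x\in I^nN^n:\partial x\in I^{n+1}N^{n+1}\}.
\]
We use the following facts \cite[Proposition 6.12, Lemma 6.19]{BMS1}, \cite[Theorem 5.4, Proposition 5.8]{BMS2}.
\begin{itemize}
\item $L\eta_I$ preserves derived completeness. The map $x\mapsto[x]$ is a quasi-isomorphism from $(\eta_IN)/I$ to the Bockstein complex $H^\bullet(N/I)\{\bullet\}$.
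\item In the Beilinson $t$-structure, a filtered complex is connective if its $i$-th graded piece lies in $D^{\le i}$ for all $i$. Connective objects are stable under tensor products. The connective cover of $(I^iN)_{i\in\Z}$ is $\eta_IN$, filtered by $I^iN\cap\eta_IN$, and its truncation to the heart is the Bockstein complex.
\end{itemize}
By the second fact, the quasi-isomorphism in the first is compatible with $E_\infty$-structures. Together with Theorem \ref{main}(1), this gives an isomorphism of $E_\infty$-algebras
\begin{equation}\label{etamodI}
L\eta_I\Prism(U)\otimes^{\mathbb L}_AA/I\cong\Omega_X^\bullet(U)
\end{equation}
for every affine $U$ \'etale over $X$.

For a cosimplicial module $D^\bullet$, let $N(D^\bullet)$ be its normalized complex. Its $n$-th term is the intersection of the kernels of the codegeneracies on $D^n$. The functor $N$ is exact. Put $N_T=N(B_T^\bullet)$.

\begin{lemma}\label{factor}
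Let $g\colon D^\bullet\to B_T^\bullet$ be a ring map of cosimplicial $A$-algebras, either $A$-linear or $\phi_A$-semilinear. Suppose that $g(N^n(D^\bullet))\subset I^nB_T^n$ for all $n$. Then $\Tot g$ factors through a map of $E_\infty$-algebras $\Tot D^\bullet\to L\eta_I\Prism(U)$, naturally in $g$. The underlying map of complexes is $g\colon N(D^\bullet)\to\eta_IN_T$.
\end{lemma}

\begin{proof}
Put $F^i=g^{-1}(I^iB_T^\bullet)$ for $i\geq0$, and $F^i=D^\bullet$ for $i<0$. This is a multiplicative filtration by cosimplicial ideals. So $\Tot g$ is a map of filtered $E_\infty$-algebras, where the target has the $I$-adic filtration.

By hypothesis $N^n(D^\bullet)\subset F^n$. Hence $N^n(F^i/F^{i+1})=0$ for $n>i$, and the source is connective. The map therefore factors uniquely through the connective cover of the target. On complexes, $g$ carries $N(F^i)$ into $I^iN_T\cap\eta_IN_T$. By uniqueness, this is the factorization.
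\end{proof}

\begin{lemma}\label{divisible}
We have $\phi(N_T^n)\subset I^nB_T^n$ for all $n$.
\end{lemma}

\begin{proof}
Write $C_T=A\oplus J_T$, where $J_T$ is the augmentation ideal. The description of the codegeneracies after \eqref{bar} gives
\[
N_T^n=B_T\hot_AJ_T^{\hot n}.
\]
By Lemma \ref{key}(2), Frobenius is divisible by $d$ on each of the $n$ factors $J_T$.
\end{proof}

Applying Lemma \ref{factor} to $\phi\colon B_T^\bullet\to B_T^\bullet$ and linearizing, we obtain the map $\tilde\phi$ of Theorem \ref{local}. It is natural in $(U,T)$.

\subsection{The Cartier isomorphism}
Put $R_k=R/p$ and $R_k^{(1)}=R_k\otimes_{k,\mathrm{Frob}}k$. The log de Rham complex $\Omega^\bullet_{R_k}$ of $U_k$ over $(k,M_A)$ is linear over $R_k^{(1)}$, via the relative Frobenius. The next lemma is Kato's Cartier isomorphism \cite[Theorem 4.12]{Kato}. We repeat the argument because our monoids need not be fine.

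\begin{lemma}\label{cartier}
$H^*(\Omega^\bullet_{R_k})$ is the exterior algebra over $R_k^{(1)}$ on the classes $\dlog t_1,\dots,\dlog t_r$.
\end{lemma}

\begin{proof}
Let $P'$ be the pushout of $M_A\to P$ along the $p$-th power map of $M_A$. It is integral, and it is a chart on $\Spec R_k^{(1)}$. Write $L$ additively. As $L$ has no $p$-torsion, the relative Frobenius identifies $P'^{\gp}$ with the preimage of $pL$ in $P^\gp$. Put $P''=P\cap P'^{\gp}$. Let $E'_k\to E''_k\to E_k$ be obtained from $P'\subset P''\subset P$ by applying $k\otimes_{\Z[M_A]}\Z[-]$. Then $R_k^{(1)}$ is \'etale over $E_k'$, and
\[
\Omega^\bullet_{R_k}=R_k^{(1)}\otimes_{E'_k}\bigl(E_k\otimes_{\F_p}\textstyle\bigwedge^\bullet(L/pL)\bigr).
\]
The ring $E_k$ is graded by $L$, and in degree $\ell$ the differential is $\ell\wedge-$. This summand is acyclic if $\ell\notin pL$, and has zero differential if $\ell\in pL$. So the cohomology is
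\[
(R_k^{(1)}\otimes_{E_k'}E_k'')\otimes_{\F_p}\textstyle\bigwedge^*(L/pL).
\]
Let $x$ be a point of $\Spec R_k^{(1)}$, and let $F\subset P'$ consist of the elements invertible at $x$. Exactness of the relative Frobenius at $x$ gives $P''\subset P'F^{-1}$. So $E_k'\to E_k''$ becomes an isomorphism after inverting $F$. As $x$ is arbitrary, $R_k^{(1)}\otimes_{E_k'}E_k''=R_k^{(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $T=t$. Both sides are derived complete, so it suffices to show that $\tilde\phi\otimes_A^{\mathbb L}k$ is an isomorphism. By \eqref{HT} and the flatness of $R_k$ over $k$, the cohomology of its source is the exterior algebra over $R_k^{(1)}$ on $y_1,\dots,y_r$. Its target is $\Omega^\bullet_{R_k}$ by \eqref{etamodI}.

The map on cohomology is a ring map. It is the linearization of the map induced by
\[
N_t\xrightarrow{\ \phi\ }\eta_IN_t\longrightarrow H^\bullet(N_t/I)\{\bullet\}=\Omega_X^\bullet(U)\longrightarrow\Omega^\bullet_{R_k},
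\]
a composite which factors through $N_t/(p,I)$. In degree $0$ this composite is $f\mapsto f^p$. By Lemma \ref{key}(3) and \eqref{dlog}, it sends $y_i$ to $\delta(d)^{-1}\dlog t_i$. We conclude by Lemma \ref{cartier}.
\end{proof}

\subsection{Global consequences}

\begin{proof}[Proof of Theorem \ref{main}(4) and (6)]
The presheaf $U\mapsto L\eta_I\Prism(U)$ on the affine objects of $X_\et$ is a sheaf, because it is derived complete and its reduction \eqref{etamodI} is a sheaf. So is $\Prism^{(1)}$, by Lemma \ref{sheaf}. Hence the isomorphism $\tilde\phi$ extends from small affines to all affines. This is the last assertion of (6). Reducing $\tilde\phi$ modulo $I$ and taking global sections proves (4).

Now let $N(U)=\varinjlim_TN_T$. This is a presheaf of $I$-torsion-free complexes in degrees $\ge0$ on small affines. The sheafifications of $N$ and $\eta_IN$ represent $\Prism$ and $\Prism^{(1)}$, and the inclusion $\eta_IN\subset N$ represents $\phi$. By the definition of $\eta_I$, there are inclusions
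\[
I^i\tau^{\le i}N\subset\tau^{\le i}\eta_IN\subset\tau^{\le i}N.
\]
Sheafify and apply $H^i(X_\et,-)$, which is insensitive to $\tau^{\le i}$. The first inclusion gives a map
\[
V_i\colon I^i\otimes_AH^i(\Prism(X))\to H^i(\Prism^{(1)}(X)),
\]
and both of its composites with $\phi$ are induced by $I^i\subset A$. This proves the rest of (6).
\end{proof}

\subsection{The crystalline comparison}
Here $I=(p)$, so $A$ is $p$-torsion-free and $R=R_k$. We use the divided power Poincar\'e lemma in the following form: the log crystalline cohomology of $U$ over $(k,M_A)$ is isomorphic to $H^*(\Omega^\bullet_{R_k})$ (\cite[Theorem 6.4]{Kato}, and \cite[\S1.8]{Bei} for monoids that are not fine). This isomorphism is linear over $R_k^{(1)}$, which acts on the crystalline structure sheaf through $p$-th powers of local lifts.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Consider affine log PD thickenings $Z$ of strict $U$-schemes over $(A/p^m,M_A)$, for all $m$. Attach to $Z$ the set of \emph{all} lifts of $T$ to $\Gamma(Z,M_Z^\gp)$. This is a nonempty torsor under $(1+\mathfrak a)^T$, where $\mathfrak a$ is the PD ideal.

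For $T=t$ this functor is pro-represented by $B_t$, by the proof of Proposition \ref{rep} with $\delta$ omitted. So for any frame it is pro-represented by a $p$-completed PD polynomial ring $D_T$ over $B_t$, with one variable for each element of $T\smallsetminus t$. Thus $R\Gamma_{\mathrm{logcrys}}(U/(A,M_A))$ is computed by the \v Cech nerve
\[
D_T^\bullet=D_T\hot_A(D^{\hot T})^{\hot\bullet},\qquad D=A\hot_{\Z_p}\Z_p[u-1]^{\mathrm{pd}}.
\]
Likewise, $D_T^\bullet/p$ computes the log crystalline cohomology of $U$ over $k$.

Each $B_T^n\to B_T^n/p$ is a $p$-adic PD thickening equipped with $n+1$ lifts of $T$. This gives a natural map $\iota\colon D_T^\bullet\to B_T^\bullet$. It commutes with Frobenius, because on both sides Frobenius lifts that of $U$ and raises the universal lifts to the $p$-th power. The map $D\to C$ sends $u-1$ to $py$, so it carries the augmentation ideal of $D$ into $pC$. As in Lemma \ref{divisible}, the hypothesis of Lemma \ref{factor} holds for $\iota$. We obtain natural $\phi$-equivariant maps of $E_\infty$-$A$-algebras
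\[
R\Gamma_{\mathrm{logcrys}}(U/(A,M_A))\xrightarrow{\ \tilde\iota\ }L\eta_p\Prism(U)\xleftarrow[\sim]{\ \tilde\phi\ }\Prism^{(1)}(U).
\]

It remains to check that $\tilde\iota$ is an isomorphism modulo $p$ when $T=t$. On cohomology it induces a map of $R_k^{(1)}$-algebras $H^*(D_t^\bullet/p)\to H^*(\Omega^\bullet_{R_k})$. The element $\log u_i\in D_t^1$ is a normalized cocycle, and
\[
\iota(\log u_i)=\log(1+py_i)\equiv py_i=u_i-1\pmod{p^2}.
\]
For $p=2$ this uses $y^2\in2C$, which follows from Lemma \ref{key}(1). So $\dlog t_i$ lies in the image, and the map is surjective by Lemma \ref{cartier}. By the Poincar\'e lemma, its source and target are finite free $R_k^{(1)}$-modules of the same rank. Hence it is an isomorphism.
\end{proof}

\section{Comparison with Kummer \'etale cohomology}\label{sec:etale}

In this section we prove Theorem \ref{main}(5). Thus the log prism associated with $(A,I,M_A)$ is perfect, $I=(d)$, and $X$ is saturated. Put $\Lambda=\Z/p^n$.

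\subsection{Kummer covers}
We first recall the definitions behind the statement \cite[\S\S7.2--7.3]{KY}. A \emph{log diamond} is a diamond over $\Spd\Q_p$ with a log structure on its quasi-pro-\'etale site; charts are required to take values in $\widehat\cO^+$. We work with saturated log diamonds that have charts locally, and form fiber products among them. Call a log diamond a \emph{test space} if it is a strictly totally disconnected perfectoid space and its log structure is uniquely divisible modulo units. A locally separated map is \emph{quasi-pro-Kummer-\'etale} if its base change to every test space is a strict pro-\'etale map of perfectoid spaces. It is a cover if these base changes are surjective. This defines the site $Z_\qpket$ of a log diamond $Z$.

We use the following facts about spatial diamonds \cite[\S\S14--16]{Sch}. \'Etale and quasi-pro-\'etale cohomology with coefficients in $\Lambda$ agree. They take cofiltered limits of spatial diamonds to colimits. The stalk of a derived pushforward along a qcqs map, at a quasi-pro-\'etale geometric point $\Spa(K,K^+)$, is the cohomology of the base change to $\Spa(K,K^+)$.

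For an integral pre-log ring $(S,Q)$, let $Y(S,Q)$ be the generic fiber of its $p$-adic completion. It is a spatial diamond with chart $Q$. Its points in an affinoid perfectoid pair $(K,K^+)$ over $\Q_p$ are the ring maps $S\to K^+$.

\begin{construction}
Suppose that the log structure of $Z=Y(S,Q)$ is saturated. Let $H\supset Q^\gp$ be an abelian group with $H/Q^\gp$ torsion. Let $Q_H\subset H$ consist of the elements having a positive power in $Q$. It is a saturated monoid with group $H$. Put
\[
Z_H=Y(S\otimes_{\Z[Q]}\Z[Q_H],Q_H),\qquad\Gamma_H=\Hom(H/Q^\gp,\mu_\infty).
\]
Here $\Gamma_H$ is a limit of finite \'etale groups over $\Spd\Q_p$.
\end{construction}

\begin{lemma}\label{kummer}
\begin{enumerate}
\item For a saturated log diamond $V$ over $Z$, the maps $V\to Z_H$ over $Z$ correspond to the extensions of $Q^\gp\to\Gamma(V,M_V^\gp)$ to $H$.
\item $Z_H\to Z$ is a cover in $Z_\qpket$. Its \v Cech nerve is $Z_H\times\Gamma_H^\bullet$, with chart $Q_H$.
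\end{enumerate}
\end{lemma}

\begin{proof}
A map $V\to Z_H$ over $Z$ is an extension of $Q\to\Gamma(V,M_V)$ to $Q_H$; the associated functions lie in $\widehat\cO^+$ because a power of each does. Since $M_V$ is saturated, any extension of $Q^\gp\to\Gamma(V,M_V^\gp)$ to $H$ carries $Q_H$ into $M_V$. This proves (1).

Two extensions differ by a homomorphism from $H/Q^\gp$ to the torsion of $M_V^\gp$. By saturation, this torsion consists of roots of unity. This identifies the \v Cech nerve.

Now let $V$ be a test space. The $m$-th roots of a section of $M_V^\gp$ form a $\mu_m$-torsor on $V$, which is trivial. So $\Gamma(V,M_V^\gp)$ is divisible, and an extension to $H$ exists. Hence $V\times_ZZ_H\cong V\times\Gamma_H$, which is strict, pro-\'etale and surjective over $V$.
\end{proof}

\begin{lemma}\label{pdiv}
If $Q$ is saturated and $p$-divisible, then $R\Gamma_\et(Z,\Lambda)\isom R\Gamma_\qpket(Z,\Lambda)$ for $Z=Y(S,Q)$.
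\end{lemma}

\begin{proof}
First let $Q$ be divisible. Then every strictly totally disconnected space over $Z$ is a test space for the pulled back log structure, and base change along a strict map needs no saturation. So the objects of $Z_\qpket$ are exactly the strict quasi-pro-\'etale maps to $Z$, and the claim follows.

Combining this case with Lemma \ref{kummer}, we get
\begin{equation}\label{cech}
R\Gamma_\qpket(Z,\Lambda)=\Tot R\Gamma_\et(Z_H\times\Gamma_H^\bullet,\Lambda)
\end{equation}
for any saturated $Z=Y(S,Q)$ and any divisible $H$.

Now let $Q$ be $p$-divisible, and let $H$ be a divisible hull of $Q^\gp$. Since $H[p]\subset Q^\gp$ and $Q^\gp$ is $p$-divisible, the group $H/Q^\gp$ has no $p$-torsion. So $\Gamma_H$ has order prime to $p$. We may compare \eqref{cech} with $R\Gamma_\et(Z,\Lambda)$ on stalks over $Z$. Over a geometric point $\Spa(K,K^+)$, the space $Z_H$ becomes $\Sigma\times\Spa(K,K^+)$, where $\Sigma$ is the profinite set of extensions of $Q\to K$ to $Q_H$. So the stalk is the continuous cohomology of $\Gamma_H(K)$ with coefficients in the locally constant functions $\Sigma\to\Lambda$. This vanishes in positive degrees. It remains to see that $\Sigma$ is a single orbit.

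Let $F\subset Q$ be the face of elements that are nonzero in $K$, and let $F_H\subset Q_H$ consist of the elements with a positive power in $F$. An element of $\Sigma$ vanishes outside $F_H$. It is thus the same as an extension of the character $F^\gp\to K^\times$ to $F_H^\gp$. Such extensions exist, and any two differ by a character of $F_H^\gp/F^\gp$. Since $Q$ is saturated, $F_H^\gp\cap Q^\gp=F^\gp$. So this character extends to $H/Q^\gp$, that is, to an element of $\Gamma_H(K)$.
\end{proof}

We can now compare our statement of (5) with that of \cite[\S7.4]{KY}. There $M_A$ is saturated, and $X$ is the base change of an fs log formal scheme $X_0$ which is smooth over $(A/I,M_0)$, for an fs monoid $M_0$, and has mod $p$ fiber of Cartier type. The cohomology of the generic fiber is defined as $\varinjlim_iR\Gamma_\qpket(X_{i,\eta},\Lambda)$. Here $X_i$ is the base change of $X_0$ to $(A/I,M_i)$, and $M_i$ runs through the sufficiently large fs submonoids of $M_A$.

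\begin{corollary}\label{fs}
In this situation $X$ is saturated, and $\varinjlim_iR\Gamma_\qpket(X_{i,\eta},\Lambda)\isom R\Gamma_\qpket(X_\eta,\Lambda)$.
\end{corollary}

\begin{proof}
A morphism of Cartier type between fs log schemes is saturated, so its base change to any saturated log scheme is saturated \cite[II.2.13, II.2.14, II.3.1]{Tsuji}. Thus $X$ and the $X_i$ are saturated.

Both sides of the asserted isomorphism are sheaves on the qcqs objects of $X_\et$. So we may assume that $X=\Spf R$ and that the $X_i$ have compatible integral charts $Q_i$, obtained by pushout from one of them. Their colimit $Q$ is a chart of $X$. For an abelian group $\Pi$, put
\[
H(\Pi)=\Q^{\oplus\Pi}/\ker(\Z^{\oplus\Pi}\to\Pi).
\]
This group is divisible and contains $\Pi$ with torsion quotient. It is functorial in $\Pi$ and commutes with filtered colimits. Apply \eqref{cech} with $H(Q_i^\gp)$ and $H(Q^\gp)$. The simplicial diamond for $Q$ is the limit of those for the $Q_i$, and the claim follows.
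\end{proof}

\subsection{The perfection of the cochain complex}
For an object $B$ of $(U/(A,M_A))_\Prism$, let $B_{\mathrm{perf}}$ be the completion of $\varinjlim_\phi B$. It is a perfect prism, and perfect prisms correspond to perfectoid rings by reduction modulo $I$ \cite[Lemma 3.9, Theorem 3.10]{BS}.

Give $B_{\mathrm{perf}}$ the colimit, along Frobenius, of the log structures pulled back from the terms of the system. This log structure is saturated, because $\cM_B$ is. A rank one lift $\tilde s$ acquires compatible $p$-power roots in it, namely the copies of $\tilde s$ in the later terms.

Let $Y(B)$ be the generic fiber of $\Spf B_{\mathrm{perf}}/I$ with this log structure. It is an affinoid perfectoid space with a map to $U_\eta$, and its tilt has ring of functions $B_{\mathrm{perf}}[1/d]/p$. The construction is functorial in $B$ and takes all morphisms to strict ones. Put $Y_T^\bullet=Y(B_T^\bullet)$.

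\begin{proposition}\label{nerve}
The map $Y_t^0\to U_\eta$ is a quasi-pro-Kummer-\'etale cover with \v Cech nerve $Y_t^\bullet$. Moreover, $Y_t^0$ has a saturated $p$-divisible chart.
\end{proposition}

\begin{proof}
We first adjust the charts. In Construction \ref{Bt}, the map $\delta_{\log}$ on $P^\gp$ takes values in the perfect $\delta$-ring $A$. Multiply the image of each $m\in P$, including those in $M_A$, by the unit $v(1+p\delta_{\log}(m))^{-1}$ from \eqref{solve}. This changes neither the log structures nor the $t_i$. Since $A$ is $p$-torsion-free, we now have $\delta_{\log}=0$ on $P$. So Frobenius acts on $M_A$ and on $P$ as the $p$-th power map. Write $M_A[1/p]$ and $P[1/p]$ for the colimits along this map.

As the base log prism is perfect, $M_A[1/p]\to A$ is again a chart for it. Hence $Q=P\oplus_{M_A}M_A[1/p]$ is an integral chart on $U$, and $U_\eta=Y(R,Q)$. Put $H=P[1/p]^\gp$. Since $L$ has no $p$-torsion, $Q^\gp$ embeds in $H$, and
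\[
H/Q^\gp=L[1/p]/L=(\Z[1/p]/\Z)^r,
\]
generated by the $p$-power roots of the $t_i$. So $\Gamma_H=\Z_p(1)^r$.

The relative Frobenius of the completely \'etale map $E\to B_t$ is an isomorphism after completion. The colimit of $E$ along Frobenius is $A\otimes_{\Z[M_A[1/p]]}\Z[P[1/p]]$. Therefore
\[
Y_t^0=Y\bigl(R\otimes_{\Z[Q]}\Z[P[1/p]],\,P[1/p]\bigr).
\]
We have $Q\subset P[1/p]\subset Q_H$. So the proof of Lemma \ref{kummer}(1) shows that $Y_t^0$ has the same universal property as $(U_\eta)_H$ for saturated log diamonds. As $Y_t^0$ is itself saturated, $Y_t^0=(U_\eta)_H$. In particular it is a cover of $U_\eta$, with the saturated $p$-divisible chart $Q_H$.

It remains to identify the higher terms. Let $(K,K^+)$ be an affinoid perfectoid pair over $\Q_p$ with a map $A/I\to K^+$. The $A$-algebra maps $C_{\mathrm{perf}}/I\to K^+$ form the group
\[
G(W(K^{\flat+}))=\{[\epsilon]:\epsilon\in K^{\flat+},\ \epsilon^\sharp=1\}=\Z_p(1)(K),
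\]
since the elements with $\delta=0$ are the Teichm\"uller lifts. Perfection and passage to the generic fiber are compatible with tensor products. So \eqref{bar} gives $Y_t^j=Y_t^0\times(\Z_p(1)^r)^j$. The coordinates in $\Z_p(1)$ are the ratios of the systems of roots of the $t_i$ at consecutive vertices. By Lemma \ref{kummer}(2), the canonical map from $Y_t^\bullet$ to the \v Cech nerve of $Y_t^0\to U_\eta$ is an isomorphism.
\end{proof}

\subsection{End of the proof}
We use one more fact \cite[Lemma 9.2]{BS}: on derived $d$-complete complexes over $A/p$ with a semilinear Frobenius, the functor $(-[1/d])^{\phi=1}$ commutes with colimits. In particular, it is unchanged by completed perfection.

\begin{proof}[Proof of Theorem \ref{main}(5)]
For a frame $T$ on a small $U$, we have natural maps of $E_\infty$-$\Lambda$-algebras
\begin{align*}
\bigl(\Prism(U)[1/d]/p^n\bigr)^{\phi=1}
&\xrightarrow{\ a\ }\Tot\bigl(B^\bullet_{T,\mathrm{perf}}[1/d]/p^n\bigr)^{\phi=1}
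\xleftarrow{\ b\ }\Tot R\Gamma_\et(Y_T^\bullet,\Lambda)\\
&\xrightarrow{\ c\ }\Tot R\Gamma_\qpket(Y_T^\bullet,\Lambda)
\xleftarrow{\ e\ }R\Gamma_\qpket(U_\eta,\Lambda).
\end{align*}
We check that each is an isomorphism.

For $a$, use Proposition \ref{model} and note that inverting $d$ commutes with totalization of a cosimplicial module. Then reduce to $n=1$ and apply the fact above in each degree.

The map $b$ comes from tilting and the Artin--Schreier--Witt sequence
\[
0\to\Lambda\to W_n(\cO^\flat)\xrightarrow{\phi-1}W_n(\cO^\flat)\to0
\]
on the \'etale site of $Y_T^j$. It is an isomorphism because $\cO^\flat$ has no higher cohomology on an affinoid perfectoid space.

Choose coordinates $t\subset T$. Every $Y_T^j$ is strict over $Y_t^0$, so it has a saturated $p$-divisible chart by Proposition \ref{nerve}. Hence $c$ is an isomorphism by Lemma \ref{pdiv}.

It follows that the target of $e$ does not change when $T$ is replaced by $t$. For $T=t$, the map $e$ is an isomorphism by Proposition \ref{nerve} and descent.

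Finally, both outer terms are sheaves on the qcqs objects of $X_\et$. For the last one, this holds because \'etale covers give strict \'etale covers of the generic fiber. For the first, it holds because $\Prism$ takes values in $D^{\ge0}$, where inverting $d$ commutes with finite products and totalizations. By \S\ref{glue}, the local isomorphisms glue to the required isomorphism for $X$.
\end{proof}

\end{document}
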